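# A short proof of Sahi's formula for weight multiplicities and characters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Sahi [S] expressed the weight multiplicities of a simple Lie algebra $\mathfrak g$ as sums over subwords of a reduced word in an affine Weyl group. Unlike the formulas of Freudenthal and Kostant, his involves no cancellation. His proof rests on the theory of Cherednik operators. Here we deduce the formula from Weyl's character formula by means of one explicit symmetric bilinear form. The same argument proves the other three theorems of [S].

Let $R_0$ be the root system of $\mathfrak g$, spanning a Euclidean space $V_0$. We write $R_0^+$ for the positive roots, $\alpha_1,\dots,\alpha_n$ for the simple roots, $\beta$ for the highest short root, $W_0$ for the Weyl group, and $P\supset P^+$ for the weights and dominant weights.

An *affine root* is a function $a(x)=(\alpha^\vee,x)+r$ on $V_0$, with $\alpha\in R_0$ and $r\in\mathbb Z$. We write $a=\alpha^\vee+r$ and put
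$$\alpha_a=\alpha,\qquad s_ax=x-a(x)\alpha_a .$$
The set $R^+$ of *positive* affine roots consists of those with $r>0$ and those with $r=0$, $\alpha\in R_0^+$. The simple ones are $a_0=1-\beta^\vee$ and $a_i=\alpha_i^\vee$ for $i\ge1$; accordingly we set $\alpha_0=-\beta$.

The reflections $s_i=s_{a_i}$ generate the dual affine Weyl group $W$. It acts on $P$, and on the real group algebra $\mathcal R=\bigoplus_{\mu\in P}\mathbb Re^\mu$ by $we^\mu=e^{w\mu}$. Put
$$\mathcal O=\{\omega\in P\mid(\alpha^\vee,\omega)\in\{0,1\}\text{ for all }\alpha\in R_0^+\}.$$
Fix parameters $k_\alpha>0$, constant on the $W_0$-orbits in $R_0$, and write $k_a=k_{\alpha_a}$ and $k_i=k_{\alpha_i}$.

**Definition:** Let $\lambda\in P$.

1. Put $\widetilde\lambda=\lambda+\frac12\sum_{\alpha\in R_0^+}k_\alpha\varepsilon_{(\alpha^\vee,\lambda)}\alpha$, with $\varepsilon_t=1$ for $t>0$ and $\varepsilon_t=-1$ otherwise.
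2. Choose a word $s_{i_1}\cdots s_{i_m}$ of least length that carries $\lambda$ to a point $\overline\lambda$ of $\mathcal O$. Put $\lambda_0=\overline\lambda$ and $\lambda_j=s_{i_j}\lambda_{j-1}$, so that $\lambda_m=\lambda$.
3. Put $b_j=a_{i_j}(\widetilde{\lambda_{j-1}})$ and $c_j=k_{i_j}/b_j$.
4. For $J\subseteq\{1,\dots,m\}$, put $c_J=\prod_{j\in J}c_j$, and let $w_J$ be the product of the letters of the word in positions outside $J$.

We shall see in Lemma 3.2 that $b_j>0$. Let $m_\lambda(\mu)$ be the multiplicity of $\mu$ in the irreducible module of highest weight $\lambda\in P^+$.

**1.1. Theorem** (Sahi). *Let all $k_\alpha=1$. For $\lambda\in P^+$ and $\mu\in P$, the $c_J$ are positive rational numbers and*
$$m_\lambda(\mu)=\frac{|W_0\lambda|}{|W_0\mu|}\sum_{J:\ w_J^{-1}\overline\lambda\,\in\,W_0\mu}c_J .$$

For instance, take the adjoint representation of $\mathfrak{sl}_3$. The word is $s_0$ and $c_1=\frac13$, so the zero weight has multiplicity $6\cdot\frac13=2$.

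To restate the theorem for the character $\chi_\lambda=\sum_\mu m_\lambda(\mu)e^\mu$, put
$$F_\lambda=(s_{i_m}+c_m)\cdots(s_{i_1}+c_1)e^{\overline\lambda}=\sum_Jc_J\,e^{w_J^{-1}\overline\lambda},
\qquad M_\lambda=\frac{|W_0\lambda|}{|W_0|}\sum_{w\in W_0}wF_\lambda .$$

**1.2. Theorem** (Sahi). *If all $k_\alpha=1$, then $\chi_\lambda=M_\lambda$ for $\lambda\in P^+$.*

For general parameters, regard the $e^\mu$ as the characters of a compact torus $T$ of volume 1, and give $\mathcal R$ the inner product
$$\langle f,g\rangle=\int_Tf\,\overline g\,\Delta,\qquad\Delta=\prod_{\alpha\in R_0}|1-e^\alpha|^{k_\alpha}.$$
Write $\mu<\lambda$ if $\lambda-\mu$ is a nonempty sum of positive roots. Let $o_\mu=\sum_{\nu\in W_0\mu}e^\nu$, and let $\mathcal R_{<\lambda}$ be the span of the $o_\mu$ with $\mu\in P^+$, $\mu<\lambda$. The *Heckman–Opdam polynomial* $P_\lambda$ is the unique element of $o_\lambda+\mathcal R_{<\lambda}$ orthogonal to $\mathcal R_{<\lambda}$; see [HS].

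**1.3. Theorem** (Sahi). *$P_\lambda=M_\lambda$ for $\lambda\in P^+$.*

**1.4. Theorem** (Sahi). *For $\lambda\in P^+$ put $c_\lambda=\frac{|W_0|}{|W_0\lambda|}b_1\cdots b_m$. Then $c_\lambda$ and the coefficients of $c_\lambda P_\lambda$ are polynomials in the $k_\alpha$ with nonnegative integer coefficients.*

The proof in [S] begins by quoting from [O1] the commutativity of the Cherednik operators, their relations with $W_0$, their joint eigenbasis, and the theorem that symmetrizing an eigenfunction gives $P_\lambda$. It then obtains the relation with $s_0$ by a computation over three classes of roots. A further case analysis gives positivity.

The most economical full treatment of this operator theory that we know is Opdam's [O2, §§2–4]. It derives commutativity from symmetry and triangularity of the operators, and it also needs a separate computation for $s_0$. Ram and Yip [RY] use the double affine Hecke algebra to prove an analogous formula for Macdonald polynomials. Recent applications of positivity, such as [LR] and [MS], quote [S] or [RY].

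Our proof uses none of this theory. We write down a bilinear form as a sum over all positive affine roots, and it is visibly symmetric. Since $s_i$ permutes the positive affine roots other than $a_i$, it disturbs just one term of the sum. That term produces the constant $c_j$, and $i=0$ is not a special case. For Theorems 1.1 and 1.2 all sums are finite, and the only inputs are Weyl's formula and textbook facts about roots and weights.

Several ideas are borrowed. Building polynomials from factors $s_i+c$ is the intertwiner method of [KS], [C2] and [S]. Deducing orthogonality from symmetry and distinct eigenvalues follows Heckman [H]. A half-sum of reflections over a finite root system occurs in Drinfeld's [D] and in [O2, §3], and Dunkl operators given by infinite sums over affine roots occur in [C1]. Our form turns out to be the matrix of the Cherednik operator (see the remark in Section 5). What we have not seen elsewhere is formula (4.1) for this matrix, and its use in place of the operator.

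## 2. Preliminaries

Let $\sigma_i\in W_0$ be the reflection in $\alpha_i$, which is the linear part of $s_i$. Let $\rho=\frac12\sum_{\alpha\in R_0^+}k_\alpha\alpha$. We use the following standard facts ([Hu, §§10, 13], [M, Ch. 1]).

* **(R1)** Every $a\in R^+$ is a nonnegative combination of $a_0,\dots,a_n$.
* **(R2)** The map $a\mapsto a'=a\circ s_i$ permutes $R^+\setminus\{a_i\}$. It satisfies $s_{a'}=s_is_as_i$, $\alpha_{a'}=\sigma_i\alpha_a$ and $k_{a'}=k_a$.
* **(R3)** $(\alpha_i^\vee,\rho)=k_i$ for $i\ge1$. In particular $\lambda+\rho$ is strictly dominant for $\lambda\in P^+$.
* **(R4)** For $\nu\in P$, the dominant element $\nu^+$ of $W_0\nu$ is the largest element of that orbit.

**2.1. Lemma.** *If elements $Q_\lambda\in o_\lambda+\mathcal R_{<\lambda}$, for $\lambda\in P^+$, are pairwise orthogonal, then $Q_\lambda=P_\lambda$. In particular $\chi_\lambda=P_\lambda$ when all $k_\alpha=1$.*

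*Proof:* The $Q_\mu$ with $\mu<\lambda$ span $\mathcal R_{<\lambda}$, which gives the first claim. Characters have the required triangular shape. When all $k_\alpha=1$, we have $\Delta=|\delta|^2$ for the Weyl denominator $\delta$. So Weyl's formula $\delta\chi_\lambda=\sum_{w\in W_0}\det(w)e^{w(\lambda+\rho)}$ [Hu, §24] shows that the characters are orthogonal. ∎

Until Section 6, **the $k_\alpha$ are positive integers**. A reader interested only in characters may set them all equal to 1. Then $\Delta$ lies in $\mathcal R$, and
$$\Delta=\prod_{\alpha\in R_0}(1-e^{-\alpha})^{k_\alpha}=\sum_{\gamma\in P}d(\gamma)e^\gamma,\qquad\langle e^\mu,e^\nu\rangle=d(\nu-\mu).$$
The function $d$ is even and $W_0$-invariant. Hence the inner product is symmetric and invariant under all of $W$.

**2.2. Lemma.** *For $\gamma\in P$ we have $\displaystyle d(\gamma)\,\gamma=\sum_{\alpha\in R_0}\sum_{j\ge1}k_\alpha\,d(\gamma+j\alpha)\,\alpha$.*

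*Proof:* Let $\nabla$ be the vector-valued derivation $e^\gamma\mapsto e^\gamma\gamma$. The product rule gives
$$\nabla\Delta=\sum_{\alpha\in R_0}k_\alpha\Delta_\alpha\,\alpha,\qquad\text{where }\ \Delta_\alpha=\frac{\Delta}{e^\alpha-1}=\sum_{j\ge1}e^{-j\alpha}\Delta .$$
Compare the coefficients of $e^\gamma$. ∎

## 3. The affine reflections

This section contains the facts about weights that we need. They are known (see [S, §§3, 6] and [O2, §2]), but we prove them all.

**3.1. Lemma.** *Let $\mu\in P$ and $0\le i\le n$.*

1. *$\widetilde\mu=\mu-\frac12\sum k_a\alpha_a$, summed over the $a\in R^+$ with $a(\mu)=0$.*
2. *$\widetilde\mu\in W_0(\mu^++\rho)$.*
3. *If $a_i(\mu)>0$, then $\widetilde{s_i\mu}=s_i\widetilde\mu$, and $a_i(\widetilde\mu)-a_i(\mu)$ is a linear form in the $k_\alpha$ with nonnegative integer coefficients.*

*Proof:* (1) Let $\alpha\in R_0^+$ and $t=(\alpha^\vee,\mu)$. Of the two affine roots $\pm(\alpha^\vee-t)$ vanishing at $\mu$, the positive one is $-\varepsilon_t(\alpha^\vee-t)$.

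(2) The roots $\varepsilon_{(\alpha^\vee,\mu)}\alpha$, $\alpha\in R_0^+$, are those positive on $\mu-\eta\rho$ for small $\eta>0$. So they form a positive system $uR_0^+$, with $u\in W_0$ and $u^{-1}\mu$ dominant. Thus $\widetilde\mu=\mu+u\rho=u(\mu^++\rho)$.

(3) The root $a_i$ vanishes at neither $\mu$ nor $s_i\mu$. So (1) and (R2) give $\widetilde{s_i\mu}=s_i\mu+\sigma_i(\widetilde\mu-\mu)=s_i\widetilde\mu$.

The hypothesis says that $(\alpha_i^\vee,\mu)>0$ if $i\ge1$, and that $(\beta^\vee,\mu)\le0$ if $i=0$. Either way $\alpha_i\in uR_0^+$, so $u^{-1}\alpha_i^\vee$ is a sum of simple coroots. Now apply (R3) to $a_i(\widetilde\mu)-a_i(\mu)=(u^{-1}\alpha_i^\vee,\rho)$. ∎

**3.2. Lemma.** *For $\lambda\in P$ and each $j$ we have $a_{i_j}(\lambda_{j-1})>0$. Hence $\widetilde{\lambda_j}=s_{i_j}\widetilde{\lambda_{j-1}}$, and $b_j$ is a positive integer plus a nonnegative integer combination of the $k_\alpha$.*

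*Proof:* Let $N(\nu)$ be the number of $a\in R^+$ with $a(\nu)<0$. On $P$ it is finite, and it vanishes exactly on $\mathcal O$. By (R2),
$$N(s_i\nu)=N(\nu)+\operatorname{sgn}a_i(\nu).$$
If $N(\nu)>0$, then some $a_i(\nu)$ is negative, by (R1). So the least number of steps from $\lambda$ to $\mathcal O$ is $m=N(\lambda)$, and each step $\lambda_{j-1}\to\lambda_j$ must raise $N$. The remaining claims follow from Lemma 3.1(3). ∎

The next proof is the usual lifting argument for the Bruhat order.

**3.3. Lemma.** *For $\lambda\in P^+$ we have $M_\lambda\in o_\lambda+\mathcal R_{<\lambda}$.*

*Proof:* Call $S\subseteq P$ *closed* if $s_a\nu\in S$ whenever $\nu\in S$, $a\in R^+$ and $a(\nu)<0$. If $S$ is closed, so is $S\cap s_iS$. Indeed, the condition for $a=a_i$ is clear, and for $a\ne a_i$ it holds for $s_iS$ by (R2).

A closed set $S$ containing $\lambda_j$ contains all exponents of $(s_{i_j}+c_j)\cdots(s_{i_1}+c_1)e^{\overline\lambda}$. This follows by induction on $j$, because $S\cap s_{i_j}S$ is closed, is stable under $s_{i_j}$, and contains $\lambda_{j-1}$ by Lemma 3.2.

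We check that $S=\{\lambda\}\cup\{\nu\in P\mid\nu^+<\lambda\}$ is closed. Let $\nu\in S$ and $a=\alpha^\vee+r\in R^+$, with $a(\nu)<0$.

* If $r=0$, then $\nu$ is not dominant, so $(s_a\nu)^+=\nu^+<\lambda$.
* If $r>0$, then $s_a\nu=\nu+p\alpha$ with $0<p<-(\alpha^\vee,\nu)$. So $s_a\nu$, and with it $(s_a\nu)^+$, is an interior point of a root string with both ends in $W_0\nu$. Such a point is smaller than one of the ends, so $(s_a\nu)^+<\nu^+\le\lambda$ by (R4).

Thus the exponents of $F_\lambda$ lie in $S$. The coefficient of $e^\lambda$ is 1, since the minimality of $m$ gives $w_J\lambda\ne\overline\lambda$ for $J\ne\emptyset$. Now sum over $W_0$. ∎

## 4. The intertwining relation

**Definition:** For $x\in V_0$, let $B_x:\mathcal R\times\mathcal R\to V_0$ be the bilinear map given by
$$B_x(e^\mu,e^\nu)=\langle e^\mu,e^\nu\rangle\Bigl(\frac{\mu+\nu}2-x\Bigr)-\frac12\sum_{a\in R^+}k_a\langle s_ae^\mu,e^\nu\rangle\,\alpha_a.\tag{4.1}$$
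Let $K_x=\{f\in\mathcal R\mid B_x(f,g)=0\text{ for all }g\in\mathcal R\}$ be its kernel.

The sum is finite, because $\langle s_ae^\mu,e^\nu\rangle=d(\nu-\mu+a(\mu)\alpha_a)$ and $d$ has finite support. Each $s_a$ is an involution preserving the inner product, so $B_x$ is symmetric. It is also clear that
$$B_y(f,g)=B_x(f,g)+\langle f,g\rangle(x-y).\tag{4.2}$$

**4.1. Proposition.**

1. *If $x\ne y$, then $K_x$ and $K_y$ are orthogonal.*
2. *If $\omega\in\mathcal O$, then $e^\omega\in K_{\widetilde\omega}$.*
3. *If $0\le i\le n$ and $a_i(x)\ne0$, then $s_i+k_i/a_i(x)$ maps $K_x$ into $K_{s_ix}$.*

*Proof:* (1) For $f\in K_x$ and $g\in K_y$, symmetry and (4.2) give $\langle f,g\rangle(x-y)=0$.

(2) For $\gamma\in P$ we have
$$2B_{\widetilde\omega}(e^\omega,e^{\omega+\gamma})=d(\gamma)\gamma+2d(\gamma)(\omega-\widetilde\omega)-\sum_{a\in R^+}k_a\,d(\gamma+a(\omega)\alpha_a)\,\alpha_a .$$
By Lemma 3.1(1), the summands with $a(\omega)=0$ cancel the middle term. No element of $R^+$ is negative at $\omega$, so the other summands are indexed by *all* affine roots with $a(\omega)>0$. For these, the pair $(\alpha_a,a(\omega))$ runs once through $R_0\times\mathbb Z_{\ge1}$. They therefore cancel the first term, by Lemma 2.2.

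(3) We claim that for all $f,g\in\mathcal R$,
$$B_{s_ix}(s_if,s_ig)=\sigma_iB_x(f,g)-k_i\langle f,s_ig\rangle\,\alpha_i.\tag{4.3}$$
Take $f=e^\mu$, $g=e^\nu$ and expand both forms by (4.1). Their first terms agree, because $s_i$ preserves the inner product and is affine with linear part $\sigma_i$. By (R2), for $a\ne a_i$ the summand indexed by $a\circ s_i$ on the left equals the summand indexed by $a$ on the right. The summand indexed by $a_i$ is $-\frac12k_i\langle f,s_ig\rangle\alpha_i$ on the left. On the right it has the opposite sign, since $\sigma_i\alpha_i=-\alpha_i$. This proves (4.3).

Now let $f\in K_x$. From (4.3) with $s_ig$ in place of $g$, and from (4.2), we get
$$B_{s_ix}(s_if,g)=-k_i\langle f,g\rangle\,\alpha_i,\qquad B_{s_ix}(f,g)=a_i(x)\langle f,g\rangle\,\alpha_i .$$
Add $k_i/a_i(x)$ times the second equation to the first. ∎

## 5. Characters and the Heckman–Opdam polynomials

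*Proof* (of Theorem 1.3 for integer parameters): Let $\lambda\in P^+$. By Proposition 4.1(2), $e^{\overline\lambda}\in K_{\widetilde{\lambda_0}}$. By Proposition 4.1(3) and Lemma 3.2, $s_{i_j}+c_j$ maps $K_{\widetilde{\lambda_{j-1}}}$ into $K_{\widetilde{\lambda_j}}$. Hence $F_\lambda\in K_{\widetilde\lambda}$, and by Lemma 3.1(2) it lies in
$$U_\lambda=\sum_{x\in W_0(\lambda+\rho)}K_x .$$
Every $x$ in this sum is regular, by (R3). So Proposition 4.1(3) gives $s_iK_x\subseteq K_x+K_{s_ix}$ for $i\ge1$. Thus $U_\lambda$ is $W_0$-stable and contains $M_\lambda$.

Distinct dominant weights $\lambda$ give disjoint orbits $W_0(\lambda+\rho)$. Hence the $M_\lambda$ are pairwise orthogonal, by Proposition 4.1(1). Lemmas 3.3 and 2.1 now give $M_\lambda=P_\lambda$. ∎

*Proof* (of Theorems 1.1 and 1.2): Put all $k_\alpha=1$. Then $M_\lambda=P_\lambda=\chi_\lambda$ by Lemma 2.1. The coefficient of $e^\mu$ in $\sum_{w\in W_0}we^\nu$ is $|W_0|/|W_0\mu|$ if $\nu\in W_0\mu$, and is $0$ otherwise. So the coefficient of $e^\mu$ in $M_\lambda$ is the expression in Theorem 1.1. By Lemma 3.2, each $c_J$ is the reciprocal of a positive integer. ∎

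**Remark:** The proof that $F_\lambda\in K_{\widetilde\lambda}$ applies to every $\lambda\in P$. By [S, Corollary 5.2], the $F_\lambda$ form the eigenbasis of the Cherednik operators $D_y$, with eigenvalues $(y,\widetilde\lambda)$. So (4.2) gives $(y,B_0(f,g))=\langle D_yf,g\rangle$. This explains the connection with [S], and is not used in any proof here.

## 6. Real parameters and positivity

*Proof* (of Theorem 1.3 in general): Let the $k_\alpha$ be positive real numbers, and let $d(\gamma)$ be the Fourier coefficients of $\Delta$. Integrality was used only to prove Lemma 2.2 and to make the sum in (4.1) finite.

The function $\Delta$ is absolutely continuous along lines. The quotient $\Delta_\alpha=\Delta/(e^\alpha-1)$ is $O(|1-e^\alpha|^{2k_\alpha-1})$, so it is integrable; let $d_\alpha(\gamma)$ be its Fourier coefficients. The product rule and integration by parts give $d(\gamma)\gamma=\sum_{\alpha\in R_0}k_\alpha d_\alpha(\gamma)\alpha$. Moreover, by the Riemann–Lebesgue lemma,
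$$\sum_{j=1}^{l}d(\gamma+j\alpha)=d_\alpha(\gamma)-d_\alpha(\gamma+l\alpha)\longrightarrow d_\alpha(\gamma)\qquad(l\to\infty).$$
So Lemma 2.2 still holds.

The same limit shows that (4.1) converges if, for each $\alpha$, the terms with $a=\alpha^\vee+r$ are summed in order of increasing $r$. The reindexings in Proposition 4.1 only permute these finitely many series and shift their indices. The proof therefore applies unchanged. ∎

The coefficients of $M_\lambda$ are rational functions of the $k_\alpha$. Hence Theorem 1.3 also holds with the parameters regarded as indeterminates, as they are in [S].

*Proof* (of Theorem 1.4): Clearing denominators in Theorem 1.3 gives
$$c_\lambda P_\lambda=\sum_{w\in W_0}w\,(b_ms_{i_m}+k_{i_m})\cdots(b_1s_{i_1}+k_{i_1})\,e^{\overline\lambda}.$$
By Lemma 3.2, each $b_j$ is a polynomial with nonnegative integer coefficients. Since $|W_0|/|W_0\lambda|$ is a positive integer, both claims follow. ∎
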